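\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Short products of point stabilizers]{Primitive permutation groups as short products of point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite primitive permutation group with point stabilizer $H\neq1$, and let $\beta=\log|G|/\log|H|$ be the counting lower bound for the number of conjugates of $H$ whose product is $G$. We show that $c\beta(\log2\beta)^2$ conjugates suffice, where $c$ is a universal constant. In particular, the groups in a family of primitive groups are products of boundedly many point stabilizers if and only if $|H|\geq|G|^{\varepsilon}$ for a fixed $\varepsilon>0$.
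\end{abstract}

\maketitle

\section{Introduction}

If a group\footnote{Groups are finite and $\log$ means $\log_2$.} $G$ is the setwise product of $m$ conjugates of a subgroup $H$, then $|G|\leq|H|^m$, so $m$ is at least
\[
\beta:=\frac{\log|G|}{\log|H|}.
\]
Liebeck, Nikolov and Shalev conjectured that in non-abelian simple groups this bound is attained up to a constant factor, first for subgroups \cite{LNS} and then for subsets \cite{LNS2}. Their conjecture was proved by Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} and Lifshitz \cite{Lif}.

Garonzi, Levy, Mar\'oti and Simion \cite{GLMS} took up the same problem for a point stabilizer of a primitive group of degree $n$. They showed that $c\log n$ conjugates are enough and, pointing to the gap between $\log n$ and $\beta$, raised the question of the best possible bound. We prove that the degree can be eliminated altogether, and that the counting bound is nearly the truth for every primitive group.

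\begin{theorem}\label{main}
There is a universal constant $c$ such that every primitive permutation group $G$ with point stabilizer $H\neq1$ is a product of at most $c\beta(\log2\beta)^2$ conjugates of $H$, where $\beta=\log|G|/\log|H|$.
\end{theorem}

After factoring out the core, this applies to any non-normal maximal subgroup of any group. Together with the counting bound, it tells us exactly when boundedly many factors suffice.

\begin{corollary}
The members of a family of non-regular primitive groups are products of a bounded number of point stabilizers if and only if there is $\varepsilon>0$ such that $|H|\geq|G|^\varepsilon$ throughout the family.
\end{corollary}

For simple groups this is the subgroup case of a main result of \cite{GLPS}. For affine groups, Theorem \ref{main} is a statement of Waring type.

\begin{corollary}\label{linear}
Let $1\neq H\leq\mathrm{GL}(V)$ be irreducible on a finite vector space $V$ over a prime field, and let $\beta=1+\log|V|/\log|H|$. Then $V$ is the sum of at most $c\beta(\log2\beta)^2$ orbits of $H$.
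\end{corollary}

Indeed, if $VH$ is a product of $m$ conjugates of $H$, then applying this product to $0$ shows that $V$ lies in a translate of a sum of $m$ orbits. The closest earlier result we know is that of Mar\'oti and Skresanov \cite{MS}, who bound the diameters of orbital graphs in terms of $\beta$ and $\dim V$.

The main obstacle is that random conjugates do not work. For $H=C_2\wr C_k$ acting on $\FF_3^k$ we have $\beta<3$, yet a sum of boundedly many random orbits misses $(1,\dots,1)$ with probability tending to $1$. In the related problem of spanning an irreducible module by translates of a subspace, a factor $\log\dim V$ is in fact unavoidable \cite{JS}. We therefore make random choices only on small pieces of the socle, and we treat many pieces at once by deterministic arguments (Lemmas \ref{free} and \ref{colour}). A further difficulty is that the order of $H$ may be spread over an unbounded tower of alternating sections. This is dealt with in Section \ref{top}.

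We do not reach the bound $c\beta$, and we do not know whether the factor $(\log2\beta)^2$ can be removed. Because of this factor, the bound of \cite{GLMS} remains the better one when $\log|H|$ is small compared with $(\log\log n)^2$.

\section{Preliminaries}

We write $x\ll y$ or $x=O(y)$ when $x$ is at most a universal constant times $y$. We rely on the classification of finite simple groups and on the following results, in which $T$ is a non-abelian simple group.

\begin{itemize}
\item[(F1)] If $1<T_0\leq T$, then $T$ is a product of $O(\log|T|/\log|T_0|)$ conjugates of $T_0$ \cite{GLPS,Lif}.
\item[(F2)] A subgroup of index $t$ in $\SL_d(q)$ contains a conjugate of the natural subgroup $\mathrm{diag}(I_a,\SL_{d-a}(q))$, for some $0\leq a<d$, whose index in $\SL_d(q)$ is at most $t^{O(1)}$. This is the subgroup case of the Bogolyubov theorem of Evra, Kindler and Lifshitz \cite{EKL}.
\item[(F3)] A primitive group of degree $d$ not containing $A_d$ has order less than $50d^{\sqrt d}$ \cite{Mar}.
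\item[(F4)] $T$ is a product of three conjugacy classes, and $T^f$ is a product of $3f-2$ conjugates of its diagonal subgroup \cite[Lemma 2.3, Proposition 5.1]{GLMS}. These rest on \cite{GM}.
\item[(F5)] $|\Out(T)|\ll\log|T|$. If $T$ has bounded order or bounded Lie rank, then $\log|T|\ll\log|T:T_0|$ for all $T_0<T$ \cite[Chapter 5]{KL}.
\end{itemize}

The first lemma is a form of the measuring argument of Chermak and Delgado \cite{CD}.

\begin{lemma}\label{measure}
\textup{(a)} Let $H$ act faithfully and irreducibly on $V$, and let $Y\leq K\trianglelefteq H$ with $K\neq1$. Then $\log|C_V(Y)|\leq\log|V|\cdot\log|K:Y|/\log|K|$.

\textup{(b)} If $K$ is a transitive permutation group on $\Delta$ and $I\subseteq\Delta$, then the pointwise stabilizer of $I$ has index at least $|K|^{|I|/|\Delta|}$.
\end{lemma}

\begin{proof}
For a subspace $U$ put $f(U)=\log|K:C_K(U)|-\log|K|\log|U|/\log|V|$. Since $C_K(U+U')=C_K(U)\cap C_K(U')$ and $C_K(U\cap U')\supseteq C_K(U)C_K(U')$, we have
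\[
f(U+U')+f(U\cap U')\leq f(U)+f(U').
\]
Hence the subspaces at which $f$ is minimal are closed under addition. Their sum is $H$-invariant, so it is $0$ or $V$, and $f(0)=f(V)=0$. Thus $f\geq0$, and (a) follows with $U=C_V(Y)$. The same argument with subsets gives (b).
\end{proof}

Let $X$ act on a group $N_0$ by automorphisms, and let $R\trianglelefteq N_0$. We say that $X$ \emph{covers $N_0$ modulo $R$ in $m$ steps} if
\[
N_0=y_1x_1^X\cdots y_mx_m^XR
\]
for some $x_i,y_i\in N_0$. We omit $R$ when it is trivial.

For an irreducible unitary representation $\theta$ of $N_0$, of degree $\theta(1)$, let $M_\theta\leq L^2(N_0)$ be its space of matrix coefficients. Let $\pi$ be the orthogonal projection of $L^2(N_0)$ onto the $X$-invariant functions, and let $\rho(\theta)$ be the average of $\|\pi e\|^2=\langle\pi e,e\rangle$ over an orthonormal basis of $M_\theta$. This does not depend on the basis. If $N_0$ is abelian, then $\rho(\theta)=1/|\theta^X|$. The next lemma is a second moment argument of the kind used in \cite{GLPS,Lif}.

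\begin{lemma}\label{fourier}
If $\sum_\theta\theta(1)^2\rho(\theta)^m<1/2$, where $\theta$ runs over the non-trivial irreducible representations of $N_0/R$, then $X$ covers $N_0$ modulo $R$ in $2m$ steps.
\end{lemma}

\begin{proof}
Choose $x_i,y_i\in N_0$ uniformly and independently. Let $f$ be the density on $N_0/R$ of $y_1x_1^{h_1}\cdots y_mx_m^{h_m}$, where the $h_i$ are uniform and independent in $X$. Its Fourier coefficient at $\theta$ is $\theta(y_1)B_1\cdots\theta(y_m)B_m$, with $B_i=\EE_{h\in X}\theta(x_i^h)$.

In the Hilbert--Schmidt norm $\EE\|B_i\|^2=\theta(1)\rho(\theta)$. By Schur orthogonality, $\EE_y\|B\theta(y)B'\|^2=\|B\|^2\|B'\|^2/\theta(1)$ for all matrices $B,B'$. Plancherel's formula now gives $\EE\|f-1\|^2=\sum_\theta\theta(1)^2\rho(\theta)^m<1/2$. So for some choice the support of $f$ contains more than half of $N_0/R$, and its square is $N_0/R$.
\end{proof}

For the closure operator of a matroid, the following lemma is a weak form of Edmonds' covering theorem \cite{Edm}. We need it in the absence of any exchange property. The proof adapts Haxell's alternating tree argument \cite{Hax}.

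\begin{lemma}\label{free}
Let $E$ be a finite set and $m$ a positive integer. Let $\cl$ be an inclusion-preserving map on the subsets of $E$ with $U\subseteq\cl(U)$ and $|\cl(U)|\leq m|U|/2$ for all $U$. Then $E$ can be partitioned into at most $m$ sequences in which no term lies in the closure of the set of its predecessors.
\end{lemma}

\begin{proof}
Extend $\cl$ to $E\times\{1,\dots,m\}$ by applying it in each copy of $E$ separately. The hypotheses persist. Let $p$ be the projection to $E$. Call $S$ \emph{free over} $Q$ if $S$ can be ordered so that no element lies in the closure of the union of $Q$ and its predecessors. This property is preserved when $S$ or $Q$ is made smaller. A \emph{colouring} is a set which is free over $\emptyset$ and on which $p$ is injective. Let $E_0$ be the image of a largest colouring, and suppose that there is $e\in E\setminus E_0$.

Consider all tuples $(S;x_1,Y_1,\dots,x_t,Y_t)$, $t\geq0$, of the following kind. The set $S$ is a colouring with image $E_0$, and the $Y_j$ are disjoint subsets of $S$. Moreover, with $Z_j=Y_1\cup\dots\cup Y_j$ and $Q_j=Z_j\cup\{x_1,\dots,x_j\}$, for $1\leq j\leq t$:
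\begin{itemize}
\item[(i)] $x_j\notin\cl(Q_{j-1})$ and $p(x_j)\in\{e\}\cup p(Z_{j-1})$;
\item[(ii)] $S\setminus Z_j$ is free over $Q_j$.
\end{itemize}
By (i) the $x_j$ are distinct and lie outside $S$. So there are finitely many tuples, and we choose one with $(|Y_1|,\dots,|Y_t|,\infty)$ lexicographically least.

Suppose that no $Y_j$ is empty. Then $|Q_t|\leq2|Z_t|$, so $|\cl(Q_t)|<m(|Z_t|+1)$. Hence some $x_{t+1}$ satisfies (i). Taking $Y_{t+1}=S\setminus Z_t$ gives a smaller tuple, a contradiction.

So $Y_j=\emptyset$ for some $j$. For $0\leq i<j$, the set $(S\setminus Z_i)\cup\{x_j\}$ is free over $Q_i$: list $Z_{j-1}\setminus Z_i$ first, then $x_j$, and then $S\setminus Z_j$. The case $i=0$ and the maximality of $S$ show that $p(x_j)\neq e$. Thus $p(x_j)=p(y)$ with $y\in Y_l$ and $l<j$. Then $S'=(S\setminus\{y\})\cup\{x_j\}$ is a colouring with image $E_0$. The cases $1\leq i\leq l$ show that $(S';x_1,Y_1,\dots,x_l,Y_l\setminus\{y\})$ satisfies (i) and (ii). This tuple is smaller, again a contradiction.
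\end{proof}

\begin{notation}
From now on $G$ is primitive with point stabilizer $H\neq1$, and $N$ is a minimal normal subgroup of $G$. We put $\Lambda=\log|N|$, and $\gamma=\gamma_{\mathrm{cp}}^H(G)$ denotes the least number of conjugates of $H$ whose product is $G$.
\end{notation}

We may and do assume that $\gamma$ exceeds any fixed constant. We shall prove that
\begin{equation}\label{goal}
\log|H|\ll\frac{\Lambda(\log\gamma)^2}{\gamma}.
\end{equation}
This gives $\gamma/(\log\gamma)^2\ll\beta$, hence $\log\gamma\ll\log2\beta$, and Theorem \ref{main} follows.

For $Y\subseteq G$ let $\ell(Y)$ be the least $m$ such that $Y\subseteq g_0Hg_1\cdots Hg_m$ for some $g_i\in G$. This function is invariant under inversion and two-sided translation, and $\ell(YY')\leq\ell(Y)+\ell(Y')$. Also $\ell(x^H)\leq2$. Since $G=NH$, we have $\gamma=\ell(G)\leq\ell(N)+1$.

If $G$ has a second minimal normal subgroup, then $N$ is non-abelian and $H$ induces all its inner automorphisms, so $\ell(N)\leq6$ by (F4). Thus $N$ is the socle of $G$ and $C_H(N)=1$. We shall go through the types of the O'Nan--Scott theorem, labelled as in \cite{LPS}.

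Independent pieces of $N$ can be covered simultaneously. Suppose that $X_j\leq H$ covers $N_j\leq N$ in $m$ steps, that the product of the $N_j$ is direct, and that $X_i$ centralizes $N_j$ for $i\neq j$. Then $\ell(\prod N_j)\leq2m$, because $\prod x_j^{X_j}\subseteq(\prod x_j)^H$ for $x_j\in N_j$. The same holds for covering modulo subgroups.

\begin{lemma}\label{colour}
Let $N=N_1\times\dots\times N_k$, and let $X_1,\dots,X_t\leq H$ commute pairwise and normalize every $N_i$. Suppose that exactly $\kappa\geq1$ of the $X_j$ act non-trivially on each $N_i$, and that each $X_j$ acts non-trivially on exactly $\kappa k/t$ of the $N_i$. If $X_1\cdots X_t$ covers each $N_i$ in $m$ steps, then $\gamma\ll\kappa^2km/t$.
\end{lemma}

\begin{proof}
Join two of the $N_i$ if some $X_j$ acts non-trivially on both. This graph has degree at most $\kappa(\kappa k/t-1)$, so it can be properly coloured with at most $\kappa^2k/t$ colours. The members of a colour class can be covered simultaneously.
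\end{proof}

Finally, let $0<s\leq\Lambda$ and $i,j\in\{0,1,2\}$. By separating the cases $s\geq\Lambda/\gamma$ and $s<\Lambda/\gamma$, we see that
\begin{equation}\label{logs}
s\ll\frac{\Lambda(\log\gamma)^i}{\gamma}\quad\Longrightarrow\quad s\Bigl(\log\frac{2\Lambda}{s}\Bigr)^j\ll\frac{\Lambda(\log\gamma)^{i+j}}{\gamma}.
\end{equation}

\section{The action on the direct factors of the socle}\label{top}

Let $N=\prod_{i\in\Sigma}N_i$ be a direct product of non-trivial subgroups which are permuted transitively by $H$. If $N$ is non-abelian, these are its simple factors. Put $b=\gamma^{20}$.

\begin{proposition}\label{kernel}
There is $K\trianglelefteq H$ whose orbits on $\Sigma$ have size at most $b$, such that $\log|H:K|\ll\Lambda/\gamma$.
\end{proposition}

For $U\subseteq\Sigma$ write $N_U=\prod_{i\in U}N_i$. An element is \emph{supported} on $U$ if it centralizes $N_{\Sigma\setminus U}$. Take a maximal chain $\Sigma_0,\Sigma_1,\dots$ of $H$-invariant partitions of $\Sigma$, starting with the singletons. Let $b_j$ be the size of the parts of $\Sigma_j$, let $d_j=b_j/b_{j-1}$, and let $K_j$ be the kernel of $H$ on $\Sigma_j$. We take for $K$ the last $K_j$ with $b_j\leq b$.

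Call an index $j$ \emph{large} if $b_j>b$ and $\log|K_j:K_{j-1}|>\Lambda b_j^{-1/20}$. Since $b_j\geq2b_{j-1}$, the indices which are not large contribute $O(\Lambda/\gamma)$ to $\log|H:K|$.

\begin{lemma}\label{cells}
Let $j$ be large and $d=d_j$. There are two $H$-invariant partitions of $\Sigma$, into \emph{cells} and \emph{units of level} $j$, such that each cell is a union of $d$ units and the following hold. Here $u=u_j=\log|N_U|$ for a unit $U$.
\begin{itemize}
\item[(a)] $d\geq\gamma^{18}$, $u\leq d^{1/10}$ and $\log|K_j:K_{j-1}|\leq\Lambda(\log d)/u$.
\item[(b)] For each cell $Z=U_1\cup\dots\cup U_d$ there is $P_Z\leq H$, supported on $Z$, which acts on $N_Z\cong(N_{U_1})^d$ as $A_d$ permuting the coordinates, for suitable identifications of the groups $N_{U_a}$.
\item[(c)] If $i<j$ is large, then each cell of level $i$ lies in a unit of level $j$.
\end{itemize}
\end{lemma}

\begin{proof}
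The stabilizer of a part of $\Sigma_j$ induces a primitive group $P$ of degree $d$ on the parts of $\Sigma_{j-1}$ inside it. The group $K_j/K_{j-1}$ is a subdirect product of $|\Sigma|/b_j$ copies of a normal subgroup of $P$. As $\Lambda\geq|\Sigma|$, we get $\log|P|>b_j^{19/20}$. Hence $d\geq b_j^{9/10}$, and $P\geq A_d$ by (F3).

By Scott's lemma \cite[p.~328]{Sco}, the socle of $K_j/K_{j-1}$ is a direct product of $t$ diagonal copies of $A_d$ with disjoint supports, and $|K_j:K_{j-1}|\leq(d!)^t$. The cells are these supports, viewed as subsets of $\Sigma$. A unit is the union of all parts of $\Sigma_{j-1}$ in a cell which have the same stabilizer $A_{d-1}$ in the corresponding copy. Now $\Lambda=tdu$ gives the last inequality of (a). Since $j$ is large, it follows that $u<b_j^{1/20}\log d\leq d^{1/10}$.

For (b), let $Y\leq K_j$ be the preimage of the copy of $A_d$ belonging to $Z$. For $I\subseteq\{1,\dots,d\}$ with $|I|\geq d/2$, let $Y_I\leq Y$ be minimal subject to inducing $\Alt(I)$ on the units of $Z$. Let $U$ be any unit other than the $U_a$ with $a\in I$. Then $Y_I$ normalizes $N_U$, and $|\Aut(N_U)|\leq2^{u^2}<|\Alt(I)|$. So the centralizer of $N_U$ in $Y_I$ still induces $\Alt(I)$, and it equals $Y_I$ by minimality. Thus $Y_I$ is supported on $\bigcup_{a\in I}U_a$.

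Choose such sets $I\ni2$ and $I'\ni3$ with $I\cap I'=\{1\}$. Take $g\in Y_I$ sending $U_1$ to $U_2$, and $g'\in Y_{I'}$ sending $U_1$ to $U_3$. Let $s$ be the involutory automorphism of $N$ which interchanges $N_{U_1}$ and $N_{U_3}$, agrees with $g'$ on $N_{U_1}$, and centralizes the other units. As automorphisms of $N$ we have $g^{g'}=g^s$, so $[g,g']=s^gs$. Here $s^g$ interchanges $N_{U_2}$ and $N_{U_3}$. Hence $[g,g']$ has order $3$, is supported on $U_1\cup U_2\cup U_3$, and permutes these three units cyclically.

Conjugating by $Y_{\{3,\dots,d\}}$, we obtain such an element $\tau_a$ on $U_1\cup U_2\cup U_a$ for each $a\geq3$. All the $\tau_a$ induce the same isomorphism between $N_{U_1}$ and $N_{U_2}$. If we use them to identify the groups $N_{U_a}$, they become $3$-cycles of coordinates. They generate the required $P_Z$.

For (c), note that $d_i\leq b_{j-1}\leq u$. So a cell of level $i$ has at most $d_iu_i\leq u^2<d-1$ points. Suppose that it meets two units $U\neq U'$ of level $j$, and let $Z$ be the level $j$ cell containing $U'$. The stabilizer of $U$ in $P_Z$ fixes $U$ pointwise, so it preserves the level $i$ cell. But it moves $U'$ to at least $d-1$ different units, a contradiction.
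\end{proof}

Put $\sigma=\sum_j(\log d_j)/u_j$, summed over the large indices. By Lemma \ref{cells}(a), it remains to show that $\sigma\ll1/\gamma$. The number of terms may be unbounded, so all levels have to be used together.

\begin{lemma}\label{tower}
Let $m\geq10$ be an integer with $m\sigma>10$. There is a level at which, for every cell $Z$ and every unit $U\subseteq Z$, some subgroup of $H$ supported on $Z$ covers $N_Z$ modulo $N_U$ in $2m$ steps.
\end{lemma}

\begin{proof}
By induction on the level we attach to each cell $Z$ a subgroup $X_Z\leq H$ supported on $Z$, and an orthonormal basis $\mathcal B_Z$ of $L^2(N_Z)$ which is permuted by $X_Z$. The basis will contain the constant function $1$, and each of its members will lie in some $M_\theta$.

Let $U=U_1$ be the first unit of $Z$. At the lowest level let $X_U=1$, and let $\mathcal B_U$ be any such basis of $L^2(N_U)$. At higher levels let $X_U=\prod X_{Z'}$ and $\mathcal B_U=\bigotimes\mathcal B_{Z'}$, over the cells $Z'\subseteq U$ of the preceding level. Then put $X_Z=\langle X_U,P_Z\rangle\cong X_U\wr A_d$ and $\mathcal B_Z=\mathcal B_U^{\otimes d}$. The sums
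\[
\zeta_Z=\sum_{e\in\mathcal B_Z}|e^{X_Z}|^{-m},\qquad \zeta=\sum_{e\in\mathcal B_U}|e^{X_U}|^{-m}
\]
depend only on the level.

We have $\zeta=\sum_o z_o$, where $o$ runs over the $X_U$-orbits on $\mathcal B_U$ and $z_o=|o|^{1-m}\leq1$. The \emph{type} of $e_1\otimes\dots\otimes e_d\in\mathcal B_Z$ is the tuple $(o_1,\dots,o_d)$ of orbits containing the $e_a$. An $A_d$-orbit of types of size $\nu$ contributes $\nu^{1-m}\prod_az_{o_a}$ to $\zeta_Z$. If the type has $r\geq2$ distinct entries, then
\[
\nu\geq\tfrac12\,d(d-1)\cdots(d-r+2)\geq(d/6)^{r-1},
\]
and at most $2d^{r-1}$ orbits of types have the same set of entries. As $d$ is large and $m\geq10$, the types with $r$ distinct entries contribute at most
\begin{equation}\label{types}
\zeta\,(\zeta d^{-m/2})^{r-1}.
\end{equation}
This also holds for $r=1$.

Suppose that $\zeta>d^{m/8}$ at every level. Then \eqref{types} gives
\[
\zeta_Z\leq d\zeta(\zeta d^{-m/8})^{d-1}\leq(\zeta d^{-m/10})^d.
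\]
Thus, at level $j$, the ratio $\log\zeta_Z/\log|N_Z|$ is smaller than $\log\zeta/\log|N_U|$ by at least $m(\log d_j)/(10u_j)$. The latter ratio is $1$ at the lowest level, and at higher levels it equals the former ratio for the preceding level. Since $m\sigma>10$ and always $\zeta_Z\geq1$, this is impossible.

So $\zeta\leq d^{m/8}$ at some level. There the types with $r\geq2$ contribute at most $2d^{-m/4}<1/2$. For $e\in\mathcal B_Z$ we have $\|\pi e\|^2=1/|e^{X_Z}|$, so by convexity
\[
\theta(1)^2\rho(\theta)^m\leq\sum_{e\in\mathcal B_Z\cap M_\theta}|e^{X_Z}|^{-m}.
\]
If $\theta$ is non-trivial but is trivial on $N_{U_d}$, then each such $e$ has $e_d=1$ and $e\neq1$, so it has $r\geq2$. Lemma \ref{fourier} now applies with $R=N_{U_d}$. Conjugation by $P_Z$ gives the other units.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{kernel}}]
We may assume $\sigma>0$. Take $m=10+\lceil10/\sigma\rceil$ and work at the level given by Lemma \ref{tower}. Choose one unit in each cell, and let $R$ be the product of the corresponding groups $N_U$. Covering all cells simultaneously, we obtain $Y\subseteq N$ with $YR=N$ and $\ell(Y)\leq4m$.

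Call $g\in H\cup N$ \emph{thin} if it centralizes $R$ for some choice of units. Then $x^{-1}x^g$ depends only on $xR$. So the set $[N,g]=\{x^{-1}x^g:x\in N\}$ lies in $Y^{-1}Y^g$, and $\ell([N,g])\leq8m$. We claim that $N$ is a product of at most six sets $[N,g]$ with $g$ thin. This gives $\gamma\ll1+1/\sigma$, whence $\sigma\ll1/\gamma$, as required.

Suppose that $N$ is a power of a non-abelian simple group $T$. Write $T=C_1C_2C_3$ as in (F4). Let $g_i\in N$ have coordinates in $C_i^{-1}$ outside the chosen units, and trivial coordinates inside them. Then $[N,g_1][N,g_2][N,g_3]$ is the direct complement of $R$. Two disjoint choices of units prove the claim.

Suppose that $N$ is abelian. It suffices to find, for each cell $Z$, five elements of $H$, each supported on at most $d-1$ units of $Z$, which have no common non-zero fixed vector in the dual space $N_Z^*$. Their products over all cells are then five thin elements, and the corresponding subspaces $[N,g]$ span $N$.

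Four of the elements are generators of two point stabilizers $A_{d-1}$ in $P_Z$. Their common fixed space $\Phi=C_{N_Z^*}(P_Z)$ has dimension at most $u$. Let $\tau\in P_Z$ be a $3$-cycle. Every $H$-conjugate of $\tau$ is supported on three units of one cell. As $N$ is irreducible, these conjugates fix no non-zero vector of $N^*$. So those supported on $Z$ fix no non-zero vector of $N_Z^*$, and some $u$ or fewer of them fix no non-zero vector of $\Phi$. Conjugating one of them by an element of $P_Z$ does not change its fixed space in $\Phi$. Since $3u<d$, we may therefore assume that they are supported on disjoint triples of units. Their product is the fifth element.
\end{proof}

\section{\textbf{Type} I. Affine groups}

Here $N=V$ is a faithful irreducible $\FF_pH$-module, written additively.

\begin{proposition}\label{affine}
Inequality \eqref{goal} holds if $G$ is affine.
\end{proposition}

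We first bound the abelian normal subgroups and the components of $H$. The rest of $H$ is then controlled by its action on them.

\begin{lemma}\label{abelian}
Let $A\trianglelefteq H$ be abelian, with minimal number of generators $D$. Then $D\ll\Lambda/\gamma$ and $\log|A|\ll\Lambda(\log\gamma)/\gamma$.
\end{lemma}

\begin{proof}
We first show that if $A$ contains $(C_M)^j$, with $M\geq2$ and $j\geq1$, then
\begin{equation}\label{homocyclic}
j\log M\ll\Lambda/\gamma.
\end{equation}
For this we may replace $A$ by $\{a\in A:a^M=1\}$. Write $V=W_1\oplus\dots\oplus W_k$ as a sum of irreducible $A$-modules. By Clifford's theorem each $W_i$ can be identified with a fixed field $\FF_q$, on which $A$ induces the multiplicative subgroup $L$ of order $M$. In particular $M<q$ and $j\leq k$.

For $U\subseteq\{1,\dots,k\}$ let $A(U)$ be the centralizer in $A$ of $\bigoplus_{i\in U}W_i$, and let $L_i(U)\leq L$ be the group which it induces on $W_i$. The quotient $A/A(U)$ is generated by $|U|$ elements. Let $r$ be a prime dividing $M$. The group $A^{M/r}$ of $(M/r)$-th powers is an elementary abelian normal subgroup of $H$ of order at least $r^j$, in which $A(U)^{M/r}$ has index at most $r^{|U|}$. By Lemma \ref{measure}(a), $A(U)^{M/r}$ centralizes at most $k|U|/j$ of the $W_i$. For all other $i$, the index $|L:L_i(U)|$ is prime to $r$. Summing over $r$ gives
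\[
\sum_{i=1}^k\log|L:L_i(U)|\leq\frac{k|U|}{j}\log M.
\]
Hence $\cl(U)=\{i:|L_i(U)|<M^{3/4}\}$ has at most $4k|U|/j$ elements. By Lemma \ref{free}, the indices split into $O(k/j)$ sequences $i_1,i_2,\dots$ with $|L_{i_l}(\{i_1,\dots,i_{l-1}\})|\geq M^{3/4}$ for all $l$.

Let $L_0\leq L$ have order at least $M^{3/4}$, and let $m=\lceil5\log q/\log M\rceil$. We claim that there are $v_1,\dots,v_m\in\FF_q$ such that
\begin{equation}\label{shifts}
\FF_q=v_1g_1L_0+\dots+v_mg_mL_0\qquad\text{for all }g_1,\dots,g_m\in L.
\end{equation}
For a non-trivial additive character $\chi$, put $\mu(v,\chi)=\max_{g\in L}|\EE_{a\in L_0}\chi(vga)|$. Bounding the maximum by a sum over the cosets of $L_0$, we get
\[
\EE_v\,\mu(v,\chi)^2\leq|L:L_0|/|L_0|\leq M^{-1/2}.
\]
So for uniform independent $v_s$, the expectation of $\sum_{\chi\neq1}\prod_s\mu(v_s,\chi)$ is at most $qM^{-m/4}<1$. Fourier inversion gives \eqref{shifts} for any choice with this sum less than $1$.

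Fix one of the sequences. Choose $x_1,\dots,x_m\in\bigoplus_lW_{i_l}$ whose coordinates in $W_{i_l}$ satisfy \eqref{shifts} for $L_0=L_{i_l}(\{i_1,\dots,i_{l-1}\})$. Suppose that $\sum_sx_s^{a_s}$, with $a_s\in A$, agrees with a given vector in the coordinates $i_1,\dots,i_{l-1}$. By \eqref{shifts}, we can make it agree in coordinate $i_l$ as well, by multiplying the $a_s$ by elements of $A(\{i_1,\dots,i_{l-1}\})$. So $\bigoplus_lW_{i_l}$ is a sum of $m$ orbits of $A$. Hence $\gamma\ll mk/j\ll\Lambda/(j\log M)$, which is \eqref{homocyclic}.

Return to the original $A$, with invariant factors $M_1\geq\dots\geq M_D>1$. By \eqref{homocyclic}, $\log M_j\ll\Lambda/(\gamma j)$, which bounds $D$. If $V$ is a sum of $k$ irreducible $A$-modules, then also $D\leq k$ and $\log M_j\leq\Lambda/k$. Use the latter bound for $j\leq k/\gamma$, and the former for $k/\gamma<j\leq D$. Summing over $j$ bounds $\log|A|$.
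\end{proof}

\begin{lemma}\label{quasisimple}
Let $X$ be quasisimple with $S=X/Z(X)$, and let $W$ be a direct sum of non-trivial irreducible $\FF_pX$-modules. Then $X$ covers $W$ in $O(\omega)$ steps, where $\omega=1+\log|W|/\log|S|$.
\end{lemma}

\begin{proof}
The only vector of $W^*$ fixed by $X$ is $0$. By Lemma \ref{fourier}, it is enough to show for $t\geq2$ that at most $t^{O(\omega)}$ vectors $\chi\in W^*$ have a stabilizer $Y$ of index at most $t$. If $S$ has bounded order or bounded Lie rank, this is immediate from (F5).

Let $S=A_d$ with $d\geq8$, so that $|Z(X)|\leq2$. The $3$-cycles in the image $\bar Y\leq A_d$ of $Y$ generate the product of the alternating groups on the parts of a partition $\mathcal P$ of $\{1,\dots,d\}$. Let the parts have sizes $n_1\geq\dots\geq n_r$. The lifts of order $3$ of these $3$-cycles generate a subgroup $Y_{\mathcal P}\leq Y$ which depends only on $\mathcal P$.

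The elements of $\bar Y$ supported on a fixed transversal of $\mathcal P$ form a subgroup of $S_r$ of index at most $2t$ containing no $3$-cycle. By Bochert's argument (see the proof of \cite[Theorem 3.3B]{DM}), $\lceil r/2\rceil!\leq2t$. Thus $2^rr!\leq t^{O(1)}$. As $\bar Y$ preserves $\mathcal P$, the multinomial coefficient $\nu=d!/\prod n_i!$ is at most $2t\,r!\leq t^{O(1)}$. Consequently $|X:Y_{\mathcal P}|\leq2^{r+1}\nu\leq t^{O(1)}$.

Also $\nu=\prod_{i\geq2}\binom{n_1+\dots+n_i}{n_i}\geq2^{d-n_1}$. So there are $t^{O(1)}$ possibilities for the sizes $n_i$, and then at most $\nu$ possibilities for $\mathcal P$. Finally $|C_{W^*}(Y_{\mathcal P})|\leq t^{O(\omega)}$, by Lemma \ref{measure}(a) applied to each irreducible summand.

It remains to treat classical groups of large rank. A Levi subgroup provides a homomorphism $\SL_d(q)\to X$ with central kernel, where $d\geq3$ and $\log|S|\ll d^2\log q$. By (F1), $X$ is generated by boundedly many conjugates $L_i$ of its image. By (F2), $Y$ contains for each $i$ the image $L_i'\leq L_i$ of a conjugate of some $\SL_{d-a_i}(q)$ of index $t^{O(1)}$. There are $t^{O(1)}$ choices for these subgroups. Since $|\SL_d(q):\SL_{d-a}(q)|\geq q^{ad}$, we have $a_id\log q\ll\log t$.

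Put $\phi(a)=\log|C_{W^*}(\SL_{d-a}(q))|$. For $1\leq a\leq d-3$, two coordinate copies of $\SL_{d-a}(q)$ generate $\SL_{d-a+1}(q)$ and both contain a copy of $\SL_{d-a-1}(q)$. Hence $2\phi(a)\leq\phi(a-1)+\phi(a+1)$. This convexity gives $\phi(a)-\phi(0)\leq a\log|W|/(d-2)$, an inequality which is trivial for $a=d-1$. Therefore
\[
|C_{W^*}(L_i'):C_{W^*}(L_i)|\leq t^{O(\omega)}.
\]
As $\bigcap_iC_{W^*}(L_i)=0$, at most $t^{O(\omega)}$ vectors are fixed by all the $L_i'$. This completes the count.
\end{proof}

\begin{lemma}\label{components}
Let $E$ be the product of the components of $H$, and let $S_1,\dots,S_t$ be their simple quotients. Then $t\ll\Lambda(\log\gamma)/\gamma$ and $\sum_i\log|S_i|\ll\Lambda(\log\gamma)^2/\gamma$. If $E\neq1$, then $t\leq\Lambda$, and at most $2\Lambda/t$ components act non-trivially on an irreducible $E$-submodule of $V$.
\end{lemma}

\begin{proof}
Assume $E\neq1$, and write $V=W_1\oplus\dots\oplus W_k$ as a sum of irreducible $E$-modules. Their isomorphism types are $H$-conjugate and have equal multiplicities. Let $W=W_1$ and $\FF=\mathrm{End}_E(W)$, and let $\kappa$ components act non-trivially on $W$. Over $\FF$, the module $W$ is a tensor product of absolutely irreducible modules for these components, of dimensions $n_1\geq\dots\geq n_\kappa\geq2$. Hence $2^\kappa k\leq\Lambda$. Since $t\leq\kappa k$, the last sentence of the lemma follows.

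Let $o$ be an $H$-class of $t_o$ components, with simple quotient $S_o$, of which $\kappa_o$ act non-trivially on each $W_i$. For $l\geq2$ we have $n_l^2\log|\FF|\leq2^{2-\kappa}\log|W|$. So
\begin{equation}\label{smallcomp}
\log|S_o|\leq2^{2-\kappa}\log|W|
\end{equation}
for all classes $o$, with at most one exception, and an exceptional class has $\kappa_o=1$. We claim that every class satisfies
\begin{equation}\label{classbound}
t_o\log|S_o|\ll\kappa_o^2\Lambda/\gamma\qquad\text{and}\qquad t_o\ll\kappa_o\Lambda/\gamma.
\end{equation}

If $\kappa_o=1$, then $V=\bigoplus_{X\in o}[V,X]$, and these summands can be covered simultaneously. Lemma \ref{quasisimple} gives $\gamma\ll1+\Lambda/(t_o\log|S_o|)$, which implies \eqref{classbound}.

Let $\kappa_o\geq2$. Then $|S_o|\leq|W|$ by \eqref{smallcomp}, so one member of $o$ covers $W_i$ in $O(\log|W|/\log|S_o|)$ steps. Under the product of the members of $o$, the orbit of a non-zero vector of $W^*$ spans an $\FF$-space of dimension at least $2^{\kappa_o}$. So by Lemma \ref{fourier} this product also covers each $W_i$ in $O(\log|W|/\kappa_o)$ steps. Inserting these two bounds in Lemma \ref{colour} gives \eqref{classbound}.

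If $\kappa\leq2\log\gamma$, sum \eqref{classbound} over all classes, using $\sum_o\kappa_o=\kappa$. Otherwise, use \eqref{classbound} only for the exceptional class. By \eqref{smallcomp} and $t\leq\kappa k$, the other classes contribute at most $\kappa2^{2-\kappa}\Lambda\ll\Lambda/\gamma$ to $\sum_i\log|S_i|$, and hence also to $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{affine}}]
Let $A$ be maximal among the abelian normal subgroups of $H$, and let $D$ and $E$ be as above. Let $\Sigma$ be the set of homogeneous components of $V$ as an $AE$-module, and take $K$ from Proposition \ref{kernel}. With $C=C_H(AE)$ we have
\[
|H|\leq|H:K|\cdot|K:C_K(A)|\cdot|K:C_K(E)|\cdot|C|.
\]
We show that the logarithm of each of the last three factors is $O(\Lambda(\log\gamma)^2/\gamma)$.

A \emph{weight} is a character of $A$ occurring in $V\otimes\overline{\FF}_p$. Suppose $A\neq1$, and take a minimal set of $s$ weights whose kernels intersect trivially. Then $s\leq\log|A|$. These weights belong to non-isomorphic irreducible $A$-submodules of $V$, so the common dimension of such submodules is at most $\Lambda/s$. Each weight therefore has at most $b\Lambda/s$ conjugates under $K$, and an element fixing all $s$ weights centralizes $A$. Thus $\log|K:C_K(A)|\leq s\log(b\Lambda/s)$. Now apply Lemma \ref{abelian} and \eqref{logs}.

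Suppose $E\neq1$. Each component acts non-trivially on some member of $\Sigma$. By Lemma \ref{components}, the orbits of $K$ on the components have size at most $2b\Lambda/t$. Hence
\[
\log|K:C_K(E)|\leq t\log(2b\Lambda/t)+\sum_i\log|\Aut(S_i)|.
\]
The required bound follows from Lemma \ref{components}, (F5) and \eqref{logs}.

The group $C$ has no components, so its Fitting subgroup $F$ contains $C_C(F)$. By the choice of $A$, every abelian characteristic subgroup of $F$ lies in $A$. In particular $Z(F)=A$. If $A=1$ then $C=1$, so assume $A\neq1$.

The group $F$ has class at most $2$, for otherwise the last non-central term of its lower central series would be abelian. If the Sylow $r$-subgroup $F_r/A_r$ of $F/A$ had exponent $r^e$ with $e\geq2$, then the $r^{e-1}$-th powers in $F_r$ would generate a non-central abelian characteristic subgroup. So $F_r/A_r$ is elementary abelian. Furthermore, $C_C(F/A)$ is abelian modulo the central subgroup $A$, since the quotient embeds in $\mathrm{Hom}(F/A,A)$. So it is nilpotent, and it equals $F$.

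Each weight $\lambda$ defines a $C$-invariant alternating form $\lambda([x,y])$ on $F_r/A_r$. Its rank $2a_r$ is independent of $\lambda$, as the weights are conjugate under $H$ and field automorphisms. The irreducible constituents of $F$ on a weight space have dimension $\prod_rr^{a_r}$. There are at least $D$ weights, so $\prod_rr^{a_r}\leq\Lambda/D$.

For each $r$, some $D$ or fewer weights have no common element of order $r$ in their kernels. The radicals of the corresponding forms intersect trivially. So $F_r/A_r$ embeds in a sum of at most $D$ modules for $C$, each of order $r^{2a_r}$. It follows that
\[
\log|C:A|\leq D\sum_r(4a_r^2+2a_r)\log r\leq6D\bigl(\log(\Lambda/D)\bigr)^2.
\]
Lemma \ref{abelian} and \eqref{logs} finish the proof.
\end{proof}

In the remaining sections $N=T_1\times\dots\times T_k$, with each $T_i$ isomorphic to a non-abelian simple group $T$. We let $\Sigma=\{1,\dots,k\}$, and $K$ is the subgroup given by Proposition \ref{kernel}.

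\section{\textbf{Type} II, and \textbf{type} III(b) over II. Almost simple groups and their product actions}

Here $H\cap N\cong T_0^k$ is the product of its projections to the $T_i$, where $1<T_0<T$. Applying (F1) in all coordinates at once gives $\gamma\ll\log|T|/\log|T_0|$. In other words,
\[
k\leq k\log|T_0|\ll\Lambda/\gamma.
\]
The group induced by $K$ on $\Sigma$ has order at most $b^k$. The kernel of $H$ on $\Sigma$ has order at most $|T_0|^k|\Out(T)|^k$. Since $\log|T|=\Lambda/k$, we deduce from (F5) and \eqref{logs} that
\[
\log|H|\ll\log|H:K|+k\log b+k\log|T_0|+k\log(2\Lambda/k)\ll\Lambda(\log\gamma)/\gamma.
\]
This proves \eqref{goal} for these groups.

\section{\textbf{Type} III(a), and \textbf{type} III(b) over III(a). Diagonal groups and their product actions}

In these types, and also in type III(c), the normalizer of $T_i$ in $H$ induces on $T_i$ a group containing $\Inn(T_i)$. The following proposition applies to all three.

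\begin{proposition}\label{semisimple}
Let $M$ be a non-abelian minimal normal subgroup of $H$ which acts faithfully on $\Sigma$. Then $\log|H:C_H(M)|\ll\Lambda(\log\gamma)^2/\gamma$.
\end{proposition}

\begin{proof}
If $M\not\leq K$, then $K\leq C_H(M)$ and we are done. So $M\leq K$. Write $M\cong S^t$ with $S$ simple. The orbits of $M$ on $\Sigma$ have a common size $h$, with $5\leq h\leq b$. Let $\Delta$ be one of them. Suppose that $\kappa$ simple factors of $M$ act non-trivially on $N_\Delta$, and that $\kappa'\geq1$ of them act non-trivially on the set $\Delta$.

A factor counted by $\kappa$ but not by $\kappa'$ induces on each $T_i$, $i\in\Delta$, a non-trivial subnormal subgroup of an almost simple group. This subgroup contains $\Inn(T_i)$, so there is at most one such factor. Hence $\kappa\leq2\kappa'$.

Choose a minimal set of $j$ factors whose product is transitive on $\Delta$, and let the first of them have orbits of size $h'$. Then $h\geq2^{j-1}h'$ and $|S|\leq h'!$. The other $\kappa'-j$ factors centralize a transitive group, so $|S|^{\kappa'-j}\leq h$. By considering $\kappa'=j$ and $\kappa'>j$ separately, we get
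\begin{equation}\label{kappa}
\kappa\ll\log h,\qquad\kappa^2\log|S|\ll h\log h.
\end{equation}

We estimate $\rho(\theta)$ for the action of $M$ on $N_\Delta$. Let $\theta=\bigotimes_{i\in\Delta}\theta_i$ be non-trivial, and let $I=\{i:\theta_i\neq1\}$. Then $\theta(1)^2\rho(\theta)$ is the average, over $g\in M$, of the trace of $g$ on $M_\theta$. Here the trace is taken to be $0$ if $g$ does not preserve $M_\theta$.

If $g$ does preserve $M_\theta=\bigotimes M_{\theta_i}$, then $I^g=I$. The trace is then a product over the cycles of $g$ on $I$, in which the cycle through $i$ contributes a factor of modulus at most $\theta_i(1)^2$. As $\theta_i(1)\geq2$ for $i\in I$, we obtain
\[
\rho(\theta)\leq\EE_g\bigl(1_{I^g=I}\,2^{-|I\cap\mathrm{supp}(g)|}\bigr).
\]
In particular $\rho(\theta)\leq|I|/h$. The power of $2$ is the probability that $g$ fixes a uniformly random subset of $I$ pointwise. Transitivity therefore gives $\rho(\theta)\leq2^{-|I|}+1/h$. These two bounds together yield
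\[
\rho(\theta)\leq(\log h)/h\leq h^{-1/3}.
\]
With $\eta=\kappa'\log|S|/h$, the same interpretation and Lemma \ref{measure}(b) yield
\[
\rho(\theta)\leq\Bigl(\frac{1+2^{-\eta}}2\Bigr)^{|I|}\leq2^{-|I|\min(1,\eta)/4}.
\]

The sum of $\theta(1)^2$ over all $\theta$ with a given $I$ is at most $|T|^{|I|}$. So by Lemma \ref{fourier}, $M$ covers $N_\Delta$ in $O(h\log|T|/\log h)$ steps, and also in $O((1+1/\eta)\log(h|T|))$ steps. We insert these bounds in Lemma \ref{colour}, applied to the $k/h$ groups $N_\Delta$. Using \eqref{kappa}, we find that
\[
\gamma\ll\frac{\Lambda\log h}{t}\qquad\text{and}\qquad\gamma\ll\frac{\Lambda(\log h)^2}{t\log|S|}.
\]
As $h\leq b$, this means $t\ll\Lambda(\log\gamma)/\gamma$ and $t\log|S|\ll\Lambda(\log\gamma)^2/\gamma$.

A $K$-orbit on $\Sigma$ contains at most $b$ orbits of $M$. So the orbits of $K$ on the simple factors of $M$ have size at most $b\kappa$. Hence
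\[
\log|H:C_H(M)|\leq\log|H:K|+t\log(b\kappa)+t\log|\Aut(S)|\ll\Lambda(\log\gamma)^2/\gamma.\qedhere
\]
\end{proof}

Now let $G$ be of one of the types in the title of this section. Then $\Sigma$ is partitioned into $t$ sets of size $f\geq2$, and $H\cap N\cong T^t$ is the product of one full diagonal subgroup for each set. By (F4), $\gamma\leq3f$, so $t\log|T|=\Lambda/f\ll\Lambda/\gamma$. Put $C=C_H(H\cap N)$. Since $H/C$ embeds in $\Aut(T)\wr S_t$, we have
\[
\log|H:C|\leq\log|H:K|+t\log b+t\log|\Aut(T)|\ll\Lambda(\log\gamma)/\gamma.
\]

The group $C$ preserves each of the $t$ sets. It acts faithfully on $\Sigma$, because an element of $C$ normalizing every $T_i$ centralizes $N$. The group $P$ induced on one of the sets by its stabilizer in $H$ is primitive. Otherwise a finer partition would give an $H$-invariant subgroup strictly between $H\cap N$ and $N$, contradicting the maximality of $H$.

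If $P$ has abelian socle, then $|P|\leq f^{1+\log f}$. Since $f\geq\gamma/3$, we get
\[
\log|C|\ll t(\log f)^2\leq\Lambda(\log f)^2/f\ll\Lambda(\log\gamma)^2/\gamma.
\]

Suppose that the socle of $P$ is non-abelian. Every minimal normal subgroup $M$ of $H$ contained in $C$ induces a non-trivial normal subgroup of $P$, which is transitive and non-abelian. Distinct choices of $M$ commute, and three non-abelian transitive groups cannot commute pairwise. So there are at most two such $M$. The intersection of $C$ with their centralizers contains no minimal normal subgroup of $H$, and is therefore trivial. Proposition \ref{semisimple} gives the same bound on $\log|C|$ as before. In both cases \eqref{goal} follows.

\section{\textbf{Type} III(c). Twisted wreath products}

Here $H\cap N=1$ and $H$ acts faithfully on $\Sigma$. Let $M$ be a minimal normal subgroup of $H$. Suppose that $N_M(T_1)$ centralizes $T_1$. Then the product of the distinct $M$-conjugates of a non-trivial element of $T_1$ is a non-trivial element of $C_N(M)$. Thus $C_N(M)$ is a proper non-trivial $H$-invariant subgroup of $N$, contradicting the maximality of $H$.

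So $N_M(T_1)$ induces a non-trivial normal subgroup of the almost simple group induced by $N_H(T_1)$, and this subgroup contains $\Inn(T_1)$. It follows that no two minimal normal subgroups of $H$, equal or distinct, centralize each other. Hence $M$ is non-abelian and $C_H(M)=1$, and Proposition \ref{semisimple} gives \eqref{goal}.

We have now established \eqref{goal} for every type, and Theorem \ref{main} is proved.

\end{document}
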